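\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Mutual information and complementary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneeloch, Broadbent and Howell conjectured that the classical
mutual informations obtained from a bipartite quantum state in two
mutually unbiased bases add up to at most its quantum mutual
information. We prove this for every state of two qubits. The
bound is attained for all values of the two classical
informations. We also show that no larger pair of equal dimensions
has this property, however the unbiased bases are chosen.
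\end{abstract}

\maketitle

\section{Introduction}

Two observers who share a quantum state can learn about its
correlations by measuring locally and comparing their outcomes.
The mutual information of the outcomes never exceeds the quantum
mutual information of the state. They may then repeat the
experiment in complementary bases. The uncertainty principle
suggests that the second experiment sees a part of the correlation
that was hidden from the first. If so, even the sum of the two
classical informations should be bounded by the quantum one.

This statement is known as the complementary-quantum correlation
(CQC) conjecture. It was made by Schneeloch, Broadbent and Howell
\cite{ScBrHo}, in the spirit of Hall's information exclusion
principle \cite{Ha}. They tested it numerically and proved it for
pure states, for states with a maximally mixed marginal, and in
the case where one of the measurements does not disturb its
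marginal. Iqbal \cite{Iq} gave a further sufficient condition.
For general states, the uncertainty relation of Berta, Christandl,
Colbeck, Renes and Renner \cite{BeCh} gives the conjectured bound
up to an error. This error depends only on a marginal, and it does
not disappear even for product states.

In dimension three and higher the heuristic argument is faulty,
because one classical bit can be visible in both bases. We recall
that counterexamples of this kind were announced in 2026 by Wang,
Wang and Chen. We have not been able to check this reference, and
we claim no priority for the failure of the conjecture or for its
mechanism. Our concern is the case of two qubits, where we prove
the conjecture with no assumption on the state. To show that the
restriction is necessary, we also give a counterexample that
applies to every choice of unbiased bases in higher dimensions.

The proof starts from the Gibbs variational principle and Lieb's
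three-matrix version of the Golden--Thompson inequality. Trace
inequalities were used in this way for uncertainty relations by
Frank and Lieb \cite{FrLi1,FrLi2}. Here they produce an error
term coming from one qubit, while the measurement on the other
qubit produces a gain. We are free to decide which qubit plays
which role, and also which basis comes first. For at least one of
these four choices the gain covers the error.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The CQC conjecture and its limits}

Let $\rho$ be a density matrix on $\C^{d_A}\otimes\C^{d_B}$,
where $d_A,d_B\geq2$, and let $\rho_A$, $\rho_B$ be its
marginals. With $S(\rho)=-\tr\rho\ln\rho$, the quantum mutual
information is
$$
I(A:B)=S(\rho_A)+S(\rho_B)-S(\rho)\,.
$$
Two orthonormal bases $(e_j)$ and $(f_k)$ of $\C^d$ are
\emph{mutually unbiased} if $|\langle e_j|f_k\rangle|^2=1/d$ for
all $j,k$. We fix such a pair on each factor. We write $Z_A,Z_B$
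for the outcomes when both observers measure in their first basis,
and $X_A,X_B$ when both use their second basis. Shannon entropy is
denoted by $H$, and $I(Z_A:Z_B)=H(Z_A)+H(Z_B)-H(Z_A,Z_B)$.

\begin{theorem}\label{main}
Let $d_A=d_B=2$. Then every density matrix $\rho$ satisfies
\begin{equation}\label{eq:cqc}
I(Z_A:Z_B)+I(X_A:X_B)\leq I(A:B)\,.
\end{equation}
If equality holds and $\rho\neq\rho_A\otimes\rho_B$, then on each
qubit at least one of the two outcomes is uniformly distributed.
\end{theorem}

Up to a unitary change of basis, two mutually unbiased bases of
$\C^2$ are the eigenbases of the Pauli matrices $Z$ and $X$. We
always make this identification.

\medskip

\noindent\emph{Remarks.}
(1) Equality holds in \eqref{eq:cqc} for
$\rho=\frac14(1+aZ\otimes Z)(1+bX\otimes X)$ with $|a|,|b|\leq1$.
For these states the two terms on the left side take every pair of
values in $[0,\ln2]$. Hence no better lower bound on $I(A:B)$ can
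be given in terms of them.\\
(2) For a state $\omega$ on $\C^d$ and a pair of unbiased bases,
put
$$
\Delta(\omega)=H(Z)+H(X)-S(\omega)-\ln d\,.
$$
The uncertainty principle of \cite{BeCh,FrLi1} says that
$\Delta\geq0$. Inequality \eqref{eq:cqc} is equivalent to the
superadditivity $\Delta(\rho)\geq\Delta(\rho_A)+\Delta(\rho_B)$,
where $\Delta(\rho)$ refers to the two product bases.\\
(3) Another equivalent form is
$$
H(Z_A|Z_B)+H(X_A|X_B)\geq\ln2+S(\rho)-S(\rho_B)+\Delta(\rho_A)\,.
$$
Without the last term this follows from \cite{BeCh}.\\
(4) It matters that both qubits are measured. The one-sided
inequality $I(Z_A:B)+I(X_A:B)\leq I(A:B)$ is false. Indeed, let
$B$ be a fair classical bit that records whether $A$ was prepared
in the $+1$ eigenstate of $Z$ or in that of $X$. Since $\Delta$
vanishes on both states, the left side exceeds the right side by
$\Delta(\rho_A)>0$.\\
(5) In any finite dimension, \eqref{eq:cqc} remains true for the
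outcomes of two anticommuting $\pm1$-valued observables on each
side. Such a pair acts as $Z\otimes1$, $X\otimes1$ on
$\C^2\otimes\C^m$, and tracing out the factors $\C^m$ does not
increase $I(A:B)$.\\
(6) Summing \eqref{eq:cqc} over the three pairs of Pauli matrices
gives
$$
I(X_A:X_B)+I(Y_A:Y_B)+I(Z_A:Z_B)\leq\tfrac32\,I(A:B)\,,
$$
with equality for the Bell states.

\medskip

For complete measurements on larger systems, \eqref{eq:cqc} cannot
be saved by a good choice of bases.

\begin{theorem}\label{fail}
Assume that $\min\{d_A,d_B\}\geq3$ or that
$\max\{d_A,d_B\}\geq8$. Then, for every choice of mutually
unbiased bases on the two factors, there is a separable state that
violates \eqref{eq:cqc}.
\end{theorem}

In particular, when $d_A=d_B$ the conjecture is true if and only
if this dimension is two. The two theorems do not cover a qubit
paired with a system of dimension between $3$ and $7$.

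%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}

We quote two trace inequalities. The first can be found in
\cite{Ca}, and the second is \cite[Thm.~7]{Li}.

\begin{lemma}[Gibbs variational principle]\label{gibbs}
If $K$ is a Hermitian matrix and $\rho$ a density matrix, then
$$
\tr\rho\ln\rho-\tr\rho K\geq-\ln\tr e^{K}\,.
$$
\end{lemma}

\begin{lemma}[Three-matrix Golden--Thompson inequality]\label{gt}
If $R$, $M$ and $T$ are positive definite matrices, then
$$
\tr e^{\ln R-\ln M+\ln T}\leq
\int_0^\infty\tr R\,(M+s)^{-1}\,T\,(M+s)^{-1}\,ds\,.
$$
\end{lemma}

If one of the marginals of $\rho$ is pure, then $\rho$ is a
product state and both sides of \eqref{eq:cqc} vanish. We
therefore assume throughout this section that $\rho_A$ and
$\rho_B$ are invertible.

We need some notation. A qubit state
$\omega=\frac12(1+xX+yY+zZ)$ has Bloch vector $(x,y,z)$, whose
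length we call $r$. Its entropy is $\ln2-\phi(r)$, where
\begin{equation}\label{eq:phi}
\phi(r)=\sum_{k\geq1}\frac{r^{2k}}{2k(2k-1)}
=-\frac12\int_0^1\ln(1-\tau^2r^2)\,\frac{d\tau}{\tau^2}\,.
\end{equation}
For $r<1$ we introduce the observables
$$
\hat X=\frac{X-x}{\sqrt{1-x^2}}\,,\qquad
\hat Z=\frac{Z-z}{\sqrt{1-z^2}}\,,
$$
which have mean zero and variance one in $\omega$, and the number
\begin{equation}\label{eq:kappa}
\kappa(\omega)=-\frac{xz\,(1-r^2)\,g(r)}{\sqrt{(1-x^2)(1-z^2)}}\,,
\qquad
g(r)=\int_0^1\frac{\tau^2\,d\tau}{1-\tau^2r^2}\,.
\end{equation}
Note that $1+r^2g(r)=r^{-1}\artanh r$, and that
$\kappa(\omega)=0$ if and only if $xz=0$. A subscript $A$ or $B$
on $\hat X$, $\hat Z$ or $\kappa$ means that $\omega=\rho_A$ or
$\omega=\rho_B$. We shall use the correlation coefficient
$$
c_{XZ}=\tr\rho\,(\hat X_A\otimes\hat Z_B)
$$
and its analogues $c_{XX}$, $c_{ZX}$, $c_{ZZ}$. The first letter
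always refers to $A$.

Let $P_{\pm1}$ be the spectral projections of $Z$ on the qubit
$B$. The outcome $Z_B=j$ has probability $p_j=\tr\rho_BP_j$ and
leaves $A$ in the state
$\rho_j=p_j^{-1}\tr_B\rho\,(1\otimes P_j)$. We put
$$
I(A:Z_B)=S(\rho_A)-\sum_jp_jS(\rho_j)\,,\qquad
G_Z=I(A:Z_B)-I(Z_A:Z_B)\,,
$$
and define $I(A:X_B)$ and $G_X$ in the same way with $X$ in place
of $Z$. Our aim is to show that
$$
E=I(A:B)-I(Z_A:Z_B)-I(X_A:X_B)
$$
is non-negative.

\begin{lemma}\label{error}
One has
\begin{equation}\label{eq:error}
E\geq G_Z-\kappa_B\,c_{XX}\,c_{XZ}
\qquad\text{and}\qquad
E\geq G_X-\kappa_B\,c_{ZZ}\,c_{ZX}\,.
\end{equation}
\end{lemma}

This can also be extracted from the recoverability theorem of
Sutter, Berta and Tomamichel \cite{SuBeTo}, applied to the
measurement of $B$. A direct proof is just as short.

\begin{proof}
By continuity we may assume that $\rho$ is positive definite. Let
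$R=\sum_j\rho_j\otimes P_j$. Let $T$ be the matrix that is
diagonal in the product of the two $X$-bases, with entries equal
to the joint law of $(X_A,X_B)$ divided by the product of its
marginals. Both matrices are positive definite. For a two-valued
random variable, the constant $1$ and the standardized variable
form an orthonormal basis of the functions of that variable.
Expanding in such bases, we find
\begin{equation}\label{eq:RT}
R=\rho_A\otimes1+U\otimes\hat Z_B\,,\qquad
T=1+c_{XX}\,\hat X_A\otimes\hat X_B\,,
\end{equation}
where $U=\tr_B\rho\,(1\otimes\hat Z_B)$. Moreover,
$$
\tr\rho\ln R=I(A:Z_B)-S(\rho_A)\,,\qquad
\tr\rho\ln T=I(X_A:X_B)\,.
$$
Thus, with $M=1\otimes\rho_B^{-1}$, Lemmas \ref{gibbs} and
\ref{gt} give
\begin{align}\label{eq:trace}
E-G_Z&=\tr\rho\ln\rho-\tr\rho\,(\ln R-\ln M+\ln T)\notag\\
&\geq-\ln\int_0^\infty\tr R\,(M+s)^{-1}\,T\,(M+s)^{-1}\,ds\,.
\end{align}

To evaluate the integral, consider the following bilinear form on
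the matrices of the qubit $B$:
$$
(F,F')=\int_0^\infty
\tr F\,(\rho_B^{-1}+s)^{-1}F'\,(\rho_B^{-1}+s)^{-1}\,ds\,.
$$
Write the Bloch vector of $\rho_B$ as $(x,y,z)=rn$ with $|n|=1$.
In an eigenbasis of $\rho_B$, with eigenvalues
$w_\pm=(1\pm r)/2$,
$$
(F,F')=w_+F_{++}F'_{++}+w_-F_{--}F'_{--}
+w\,(F_{+-}F'_{-+}+F_{-+}F'_{+-})\,,
$$
where, with the obvious limit at $r=0$,
$$
w=w_+w_-\,\frac{\ln w_+-\ln w_-}{w_+-w_-}
=\tfrac12\,(1-r^2)\bigl(1+r^2g(r)\bigr)\,.
$$
In particular $(1,F)=(F,1)=\tr\rho_BF$. For $F=Z$ and $F'=X$ the
two diagonal terms add up to $n_xn_z$. Since $\tr ZX=0$, the
factor multiplying $w$ equals $-2n_xn_z$. Therefore
$$
(Z-z,X-x)=n_xn_z\,(1-2w-r^2)=-xz\,(1-r^2)\,g(r)\,,
$$
which says that $(\hat Z_B,\hat X_B)=\kappa_B$.

We now insert \eqref{eq:RT} into \eqref{eq:trace}. Because
$(1,\hat X_B)=(\hat Z_B,1)=0$ and $\tr U\hat X_A=c_{XZ}$, the
integral equals $1+\kappa_B\,c_{XX}\,c_{XZ}$. The first inequality
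in \eqref{eq:error} follows from $\ln(1+t)\leq t$. The second is
obtained by interchanging $X$ and $Z$, which does not change
$\kappa_B$.
\end{proof}

Next we bound the gains $G_Z$ and $G_X$ from below. For the rest
of this section, $(x,y,z)$ is the Bloch vector of $\rho_A$ and $r$
is its length.

\begin{lemma}\label{gain}
One has
\begin{align}
G_Z&\geq\max\left\{\frac{1-x^2}{2(1+|z|)}\,c_{XZ}^2\,,\
\frac{x^2}{6}\,c_{ZZ}^2\right\},\label{eq:gainz}\\
G_X&\geq\max\left\{\frac{1-z^2}{2(1+|x|)}\,c_{ZX}^2\,,\
\frac{z^2}{6}\,c_{XX}^2\right\}.\label{eq:gainx}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove \eqref{eq:gainz}. Let
$v_j=(x_j,y_j,z_j)$ be the Bloch vector of $\rho_j$, so that
$\sum_jp_jv_j=(x,y,z)$. Then
$$
G_Z=\sum_jp_j\Gamma(v_j)-\Gamma\Bigl(\sum_jp_jv_j\Bigr)\,,
$$
where $\Gamma(v)=\phi(|v|)-\phi(\zeta)$ for $v=(\xi,\eta,\zeta)$
in the unit ball. For $0<\tau<1$ put
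$m_\tau(\zeta)=1-\tau^2\zeta^2$ and
$u_\tau=\tau^2(\xi^2+\eta^2)/m_\tau(\zeta)\in[0,1)$. By
\eqref{eq:phi},
$$
2\,\Gamma(v)=\int_0^1\left(\frac{\xi^2}{m_\tau(\zeta)}
+\frac{\eta^2}{m_\tau(\zeta)}
+\frac{-\ln(1-u_\tau)-u_\tau}{\tau^2}\right)d\tau\,.
$$
All three terms in the integrand are convex in $v$. For the first
two this follows from the concavity of $m_\tau$ and the formula
$\xi^2/m=\sup_s(2s\xi-s^2m)$. Hence $u_\tau$ is convex, and the
third term is a convex increasing function of $u_\tau$. Applying
Jensen's inequality to the last two terms, we obtain
\begin{equation}\label{eq:jensen}
2G_Z\geq\int_0^1J_\tau\,d\tau\,,\qquad
J_\tau=\sum_jp_j\,\frac{x_j^2}{m_\tau(z_j)}
-\frac{x^2}{m_\tau(z)}\,.
\end{equation}

Fix $\tau$, let $s=x/m_\tau(z)$, and put
$$
a_j=\frac{x_j-s\,m_\tau(z_j)}{\sqrt{m_\tau(z_j)}}\,,\qquad
b_j=s\tau\,(z_j-z)\,.
$$
We have $x_j^2/m_\tau(z_j)=a_j^2+2sx_j-s^2m_\tau(z_j)$ and
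$\sum_jp_jm_\tau(z_j)=m_\tau(z)-\tau^2\sum_jp_j(z_j-z)^2$.
Consequently,
\begin{equation}\label{eq:J}
J_\tau=\sum_jp_j\,(a_j^2+b_j^2)\,.
\end{equation}
On the other hand,
$$
x_j-x=\Bigl(\sqrt{m_\tau(z_j)}\;a_j-\tau z_j\,b_j\Bigr)
-\tau z\,b_j\,.
$$
Since $m_\tau(z_j)+\tau^2z_j^2=1$, the Schwarz inequality gives
$$
|x_j-x|\leq(1+\tau|z|)\,(a_j^2+b_j^2)^{1/2}\,.
$$
Together with \eqref{eq:jensen} and \eqref{eq:J}, this shows that
$$
2G_Z\geq\int_0^1\frac{d\tau}{(1+\tau|z|)^2}\,\sum_jp_j(x_j-x)^2
=\frac1{1+|z|}\sum_jp_j(x_j-x)^2\,.
$$
If we keep only the terms $b_j^2$ in \eqref{eq:J}, we get instead
$$
2G_Z\geq x^2\int_0^1\frac{\tau^2\,d\tau}{(1-\tau^2z^2)^2}
\,\sum_jp_j(z_j-z)^2
\geq\frac{x^2}{3(1-z^2)}\sum_jp_j(z_j-z)^2\,.
$$
Here we used that the integral equals
$\sum_{k\geq0}\frac{k+1}{2k+3}\,z^{2k}$, a series whose
coefficients are all at least $1/3$. Finally, the formula for $R$
in \eqref{eq:RT}, which does not require $\rho$ to be invertible,
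shows that
$$
\sum_jp_j(x_j-x)^2=(1-x^2)\,c_{XZ}^2\,,\qquad
\sum_jp_j(z_j-z)^2=(1-z^2)\,c_{ZZ}^2\,.
$$
This proves \eqref{eq:gainz}.
\end{proof}

In \eqref{eq:gainz} and \eqref{eq:gainx} we replace the maximum by
the geometric mean and multiply the results. This gives
\begin{equation}\label{eq:product}
G_Z\,G_X\geq\gamma\,|c_{XX}\,c_{XZ}\,c_{ZX}\,c_{ZZ}|\,,\qquad
\gamma=\frac{|xz|}{12}
\left(\frac{(1-x^2)(1-z^2)}{(1+|x|)(1+|z|)}\right)^{1/2}.
\end{equation}
It remains to compare $\gamma$ with the coefficient
\eqref{eq:kappa} of the same qubit.

\begin{lemma}\label{compare}
If $xz\neq0$, then $\kappa_A^2<\gamma$.
\end{lemma}

\begin{proof}
By the Schwarz inequality,
$$
g(r)^2\leq\int_0^1\tau^3\,d\tau
\int_0^1\frac{\tau\,d\tau}{(1-\tau^2r^2)^2}
=\frac1{8(1-r^2)}\,.
$$
Put $q=|xz|$, $D=1-x^2-z^2$ and $W=(1-x^2)(1-z^2)$. Then
$1-r^2\leq D$ and $W=D/2+D/2+q^2$. The arithmetic--geometric mean
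inequality gives $W^{3/2}\geq\frac{3\sqrt3}{2}\,qD$, and therefore
$$
\kappa_A^2\leq\frac{q^2D}{8W}\leq\frac{q\sqrt W}{12\sqrt3}\,.
$$
The right side is smaller than $\gamma$, because
$$
\sqrt{(1+|x|)(1+|z|)}\leq1+\frac{|x|+|z|}2
\leq1+\frac1{\sqrt2}<\sqrt3\,.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is symmetric in $A$ and $B$, so we may assume that
$|\kappa_B|\leq|\kappa_A|$.

If $\kappa_A=0$, then $\kappa_B=0$ as well, and Lemmas \ref{error}
and \ref{gain} give $E\geq G_Z\geq0$. By \eqref{eq:kappa}, on each
qubit one of $X$ and $Z$ then has mean zero, that is, a uniformly
distributed outcome. Both assertions of the theorem hold in this
case.

Now let $\kappa_A\neq0$, so that $xz\neq0$, and suppose that
$E\leq0$. By Lemma \ref{error},
\begin{equation}\label{eq:upper}
G_Z\leq|\kappa_A\,c_{XX}\,c_{XZ}|\,,\qquad
G_X\leq|\kappa_A\,c_{ZZ}\,c_{ZX}|\,.
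\end{equation}
Both $G_Z$ and $G_X$ are non-negative. We multiply these
inequalities and use \eqref{eq:product}. With
$\Pi=|c_{XX}\,c_{XZ}\,c_{ZX}\,c_{ZZ}|$ we find
$$
\gamma\,\Pi\leq G_Z\,G_X\leq\kappa_A^2\,\Pi\,.
$$
Lemma \ref{compare} forces $\Pi=0$, and hence $G_ZG_X=0$. By
symmetry we may assume that $G_Z=0$. Then $c_{ZZ}=0$ by
\eqref{eq:gainz}. Next, $G_X=0$ by \eqref{eq:upper}, and
$c_{XX}=0$ by \eqref{eq:gainx}. Uncorrelated two-valued random
variables are independent, so $I(Z_A:Z_B)=I(X_A:X_B)=0$ and
$E=I(A:B)$. Since $E\leq0$, we conclude that $E=0$ and
$\rho=\rho_A\otimes\rho_B$.

Thus, when $\kappa_A\neq0$, we have $E>0$ unless $\rho$ is a
product state, in which case $E=0$. This proves the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{fail}}

We construct a rare event that can be detected in either basis
without false alarms. Let $(e_j)$ and $(f_k)$ be mutually unbiased
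bases of $\C^d$ with $d\geq3$, and put
$$
P=|e_1\rangle\langle e_1|\,,\qquad
Q=\sum_{k=1}^{d-2}|f_k\rangle\langle f_k|\,.
$$
The two ranks add up to $d-1$, so there is a unit vector $u$ with
$Pu=Qu=0$. Let $c=\|Qe_1\|=(1-2/d)^{1/2}$ and
$$
v=\frac{e_1+c^{-1}Qe_1}{\sqrt{2+2c}}\,.
$$
Then $v$ is a unit vector orthogonal to $u$, and
\begin{equation}\label{eq:t}
\|Pv\|^2=\|Qv\|^2=t_d\,,\qquad
t_d=\tfrac12\Bigl(1+\sqrt{1-2/d}\Bigr)\,.
\end{equation}
The measurements $\{P,1-P\}$ and $\{Q,1-Q\}$ are coarse-grainings
of the two basis measurements. Replacing the latter by the former
can only decrease the left side of \eqref{eq:cqc}. We refer to the
outcomes $P$ and $Q$ as detections.

\medskip

Assume first that $d_A,d_B\geq3$. We carry out the construction on
both factors and take
$$
\rho=(1-\epsilon)\,|u_A\rangle\langle u_A|\otimes
|u_B\rangle\langle u_B|
+\epsilon\,|v_A\rangle\langle v_A|\otimes|v_B\rangle\langle v_B|\,.
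$$
As $\epsilon\to0$, we have
$I(A:B)=\epsilon\ln(1/\epsilon)+O(\epsilon)$. In either basis, the
probabilities of a detection by $A$, by $B$ and by both are
$\epsilon t_{d_A}$, $\epsilon t_{d_B}$ and
$\epsilon t_{d_A}t_{d_B}$. Hence
$$
I(Z_A:Z_B)+I(X_A:X_B)\geq
2\,t_{d_A}t_{d_B}\,\epsilon\ln(1/\epsilon)+O(\epsilon)\,.
$$
Since $2t_{d_A}t_{d_B}\geq2t_3^2=(2+\sqrt3)/3>1$, inequality
\eqref{eq:cqc} fails for small $\epsilon$.

\medskip

By symmetry, it remains to treat $d_A=2$ and $d_B=d\geq8$. For
positive definite qubit states $\sigma$ and $\sigma'$, take
$$
\rho=(1-\epsilon)\,\sigma\otimes|u\rangle\langle u|
+\epsilon\,\sigma'\otimes|v\rangle\langle v|\,.
$$
Let $\delta=\tr\sigma'(\ln\sigma'-\ln\sigma)$, and let $\delta_Z$
and $\delta_X$ be the corresponding relative entropies of the
outcome distributions of $Z$ and $X$. A detection by $B$ has
probability $\epsilon t_d$ and leaves $A$ in the state $\sigma'$.
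Otherwise $A$ is left in the state $\sigma+O(\epsilon)$. Therefore
\begin{align*}
I(A:B)&=\epsilon\,\delta+O(\epsilon^2)\,,\\
I(Z_A:Z_B)+I(X_A:X_B)&\geq
\epsilon\,t_d\,(\delta_Z+\delta_X)+O(\epsilon^2)\,.
\end{align*}
We choose the Bloch vectors $2^{-1/2}(r,0,r)$ for $\sigma$ and
$2^{-1/2}(r+s,0,r-s)$ for $\sigma'$. Since $\phi'=\artanh$, we
have, as $s\to0$,
$$
\delta=\phi\bigl(\sqrt{r^2+s^2}\bigr)-\phi(r)
=\frac{s^2}2\,\frac{\artanh r}{r}+o(s^2)\,,\qquad
\delta_Z+\delta_X=\frac{s^2}{2}\,\frac1{1-r^2/2}+o(s^2)\,.
$$
For $r=3/4$,
$$
\Bigl(1-\frac{r^2}2\Bigr)\frac{\artanh r}r=\frac{23}{48}\ln7
<0.9325<\frac{2+\sqrt3}4=t_8\leq t_d\,.
$$
Thus $t_d(\delta_Z+\delta_X)>\delta$ for small $s\neq0$. With such
an $s$ fixed, \eqref{eq:cqc} fails for small $\epsilon$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
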